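\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title{Least Work of Reliable Logical Operations\\ in a Langevin Device}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent
{\bf Summary.}~We consider a memory made of an inertial Brownian particle on a line. Allowing all time-dependent potentials, we find the least mean work with which it performs a given logical operation reliably in a long time $\tau$. In units of $kT$ and of the velocity relaxation time, this work exceeds Landauer's value by $(4\delta+o(1))(\ln\tau)^2/\tau$. Here $\delta$ is the least probability of a set of inputs whose removal makes the operation order preserving. The familiar $1/\tau$ law thus holds for the erasure of a bit, but fails for NOT and for every other operation that changes the order of the wells.
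}

\section*{1. Introduction}

How closely can a computer of finite speed approach Landauer's limit \cite{landauer}?

Fuchikami, Iwata and Ishioka \cite{fii} simulated an inertial Langevin particle in a quartic double well. For one protocol of deleting and recording a bit, they observed that the work per cycle tends to $kT\ln2$ as the protocol is slowed down.

Optimal protocols have since been studied in detail. For overdamped erasure in a time $\tau$, optimal transport gives an excess work proportional to $1/\tau$ \cite{aurell,proesmans}. Gates on several bits have been treated in the same way, by constraining the final distribution \cite{klinger}. With inertia, the transport cost remains a lower bound \cite{mg}, and optimal protocols have been sought analytically and numerically \cite{sanders}. Experiments again show a $1/\tau$ excess for slow erasure, although Barros et al.\ \cite{barros} note that a general proof is lacking.

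The final distribution, however, does not specify a logical operation. NOT leaves the distribution of a fair bit unchanged, so that these bounds give zero for it. Ray et al.\ \cite{ray} proposed to perform NOT by half an oscillation in a harmonic well. Dago and Bellon \cite{dago} realized this protocol and found a work inversely proportional to the quality factor. They also pointed out that the crossing itself cannot be slowed down without losing reliability. To our knowledge, the least work over all protocols has not been determined for such an operation. We therefore ask the following questions about a reliable device with one coordinate:

q1. can Landauer's value be approached for every operation?

q2. does the excess work always decrease as $1/\tau$?

q3. which property of the truth table determines the excess?

q4. what protocol attains it?

\section*{2. Logical operations on a line}

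The storage potential $U_0(x)\ge0$ is smooth, and for large $|x|$ it is a polynomial of even degree at least two. The double well of Ref.~\cite{fii} is an example. The line is divided into intervals $I_1,\dots,I_M$, numbered from left to right, which we call cells. The logical state is the cell containing the particle. Measuring energy in units of $kT$, we put
\begin{equation}
Z_i=\int_{I_i}e^{-U_0}dx,\qquad
\mu_i=\frac{e^{-U_0}}{Z_i}\,{\bf 1}_{I_i},\qquad
Z=\sum_iZ_i,\qquad \mu=\frac{e^{-U_0}}{Z}.
\end{equation}
Input $i$ occurs with probability $p_i>0$. The particle then starts with position density $\mu_i$ and with the Maxwellian velocity density $\varphi(v)$.

An operation is a map $f$ of $\{1,\dots,M\}$ into itself. Output $j$ has probability $q_j=\sum_{f(i)=j}p_i$. Landauer's value of the work, in its general form \cite{maroney}, is
\begin{equation}
W_{\rm L}=\sum_jq_j\ln\frac{q_j}{Z_j}-\sum_ip_i\ln\frac{p_i}{Z_i}.
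\end{equation}
For RTO (Restore To One) of a fair bit in a symmetric double well, $W_{\rm L}=\ln2$.

We need one more characteristic of the operation:
\begin{equation}
\delta=1-\max\Big\{\sum_{i\in{\cal A}}p_i:\ f\text{ is nondecreasing on }{\cal A}\subset\{1,\dots,M\}\Big\}.
\label{eq:delta}
\end{equation}
In computer science $\delta$ is called the distance to monotonicity. Its relation to vertex covers, which we use below, is standard there \cite{fischer}. For a fair bit, RTO has $\delta=0$ and NOT has $\delta=1/2$.

\section*{3. Langevin description of the device}

Let $m$ be the mass and $\gamma$ the friction coefficient. We measure time in units of $m/\gamma$ and length in units of $\sqrt{mkT}/\gamma$. For any $m,\gamma,T>0$ the equation of motion becomes
\begin{equation}
dx=v\,dt,\qquad dv=[F(x,t)-v]\,dt+\sqrt2\,dB_t,\qquad F=-\partial_xU,
\label{eq:langevin}
\end{equation}
where $B_t$ is a Wiener process.

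A protocol is a potential $U(x,t)$ which equals $U_0$ before $t=0$ and after $t=\tau$, and is smooth on each of finitely many closed time intervals covering $[0,\tau]$. It does not depend on the input. We require that $|F+U_0'|/(1+|x|)$ be bounded, but the bound may depend on the protocol in any way. The protocols of Ref.~\cite{fii} belong to this class.

Let $H=v^2/2+U_0(x)$. By It\^o's formula, the mean work $\av{\int\partial_tU\,dt}$ of stochastic energetics \cite{sekimoto}, jumps included, is
\begin{equation}
W=\av{H}_\tau-\av{H}_0+Q,\qquad Q=\int_0^\tau\av{v^2-1}dt,
\label{eq:work}
\end{equation}
where $Q$ is the heat given to the bath. The error is the probability, averaged over inputs, that $x(\tau)\notin I_{f(i)}$. We write $W_{\min}(\tau,\eps)$ for the infimum of $W$ over protocols with error at most $\eps$. No equilibrium condition is imposed at the end.

We sort the trajectories into classes by their intended output $j=f(i)$, omitting empty classes. The density $\rho_j(x,v,t)$ of class $j$ has total mass $q_j$ and obeys the Kramers equation
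\begin{equation}
(\partial_t+v\partial_x+F\partial_v)\rho_j=\partial_v(\rho_jw),
\qquad w=v+\partial_v\ln\rho_j .
\label{eq:kramers}
\end{equation}
These densities are bounded, they are smooth and positive between the switching times, and all moments of $H$ are finite. We integrate by parts in the customary way, with no contribution from infinity. Averages include the sum over $j$. The entropy production of the classes is
\begin{equation}
\Sigma=\int_0^\tau\sigma\,dt,\qquad \sigma(t)=\av{w^2}.
\end{equation}

Equation (\ref{eq:kramers}) gives $d\av{\ln\rho_j}/dt=\av{v^2-1}-\sigma$. Hence $W-\Sigma$ is the change of $\av{H+\ln\rho_j}$. Let $q_{jl}$ be the final mass of class $j$ in cell $l$. Since $\sum_{j\ne l}q_{jl}\le\eps$, evaluating this change cell by cell yields
\begin{equation}
W=W_{\rm L}+\Sigma+D+O\big(\eps\ln(1/\eps)\big),
\label{eq:balance}
\end{equation}
where
\[
D=\sum_{j,l}\int_{I_l\times\mathbb R}\rho_j(\tau)\ln\frac{\rho_j(\tau)}{q_{jl}\,\mu_l\,\varphi}\,dx\,dv\ \ge0 .
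\]

Below, $\Lambda=\ln\tau$. The device, $f$ and $p$ are fixed while $\tau\to\infty$. The letter $C$ denotes positive constants independent of $\tau$ and of the protocol.

\section*{4. Results and thermodynamical derivation}

We call a family of operations reliable if its tolerance $\eps=\eps(\tau)$ satisfies
\begin{equation}
\eps\le\tau^{-2},\qquad \ln\ln(1/\eps)=o(\ln\tau).
\label{eq:range}
\end{equation}
This range includes $\eps=\tau^{-a}$ for every $a\ge2$, and also $\eps=\exp(-\Lambda^a)$ for every $a>1$. Our main result is that, throughout this range,
\begin{equation}
W_{\min}(\tau,\eps)=W_{\rm L}+\big(4\delta+o(1)\big)\frac{(\ln\tau)^2}{\tau}.
\label{eq:main}
\end{equation}
In ordinary units the leading correction is $4\delta\,kT\,(m/\gamma\tau)\ln^2(\gamma\tau/m)$. It is independent of the shape, depth and spacing of the wells. Table~1 gives examples.

\begin{table}[htbp]
\caption{Least work for equally likely inputs and equal $Z_i$. Four cells store the words 00, 01, 10, 11 from left to right. The last column gives the leading behavior in the range (\ref{eq:range}).}
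\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
Operation & $f(1),\dots,f(M)$ & $W_{\rm L}$ & $\delta$ & $W_{\min}-W_{\rm L}$\\ \hline\hline
RTO & 2, 2 & $\ln2$ & 0 & of order $1/\tau$\\ \hline
NOT & 2, 1 & 0 & 1/2 & $2\Lambda^2/\tau$\\ \hline
RTO of the low bit & 2, 2, 4, 4 & $\ln2$ & 0 & of order $1/\tau$\\ \hline
RTO of the high bit & 3, 4, 3, 4 & $\ln2$ & 1/4 & $\Lambda^2/\tau$\\ \hline
Controlled NOT & 1, 2, 4, 3 & 0 & 1/4 & $\Lambda^2/\tau$\\ \hline
NOT of both bits & 4, 3, 2, 1 & 0 & 3/4 & $3\Lambda^2/\tau$\\ \hline
\end{tabular}
\end{center}
\end{table}

Equation (\ref{eq:main}) and the table answer q1--q3. They follow from three statements.

\medskip
(I) Uniformly over all protocols with error at most $\tau^{-2}$,
\[
W\ge W_{\rm L}+(4\delta-o(1))\Lambda^2/\tau .
\]

(II) In the range (\ref{eq:range}) there are protocols with error at most $\eps$ and
\[
W\le W_{\rm L}+(4\delta+o(1))\Lambda^2/\tau .
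\]

(III) If $\delta=0$ and $f$ is not the identity, then $1/(C\tau)\le W_{\min}-W_{\rm L}\le C/\tau$ for large $\tau$ in the range (\ref{eq:range}).

\medskip
We prove them in turn. The construction for (II) answers q4.

\subsection*{Derivation of (I)}

The idea is that two classes can pass each other cheaply only if one of them has a phase-space density of nearly $\tau$. Reaching that density and coming back requires an entropy change of $2\Lambda$ in total.

We may assume $W-W_{\rm L}\le5\Lambda^2/\tau$, since otherwise there is nothing to prove. With $\eps=\tau^{-2}$, eq.~(\ref{eq:balance}) then gives
\begin{equation}
\Sigma+D\le C\Lambda^2/\tau .
\label{eq:apriori}
\end{equation}

\step{Step 1. Different classes seldom share a position.}
Let $j\ne j'$. The overlap $\iint\min(\rho_j,\rho_{j'})\,dx\,dv$ cannot decrease in time, because the evolution is linear and preserves positivity and mass. At $t=\tau$ it is at most $\eps$, since every cell is wrong for at least one of the two classes. It is therefore at most $\eps$ at all times.

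Write $\rho_j=n_j(x)g_j(v|x)$, where $n_j=\int\rho_j\,dv$, and let $\iota_j(x)=\int g_jw^2dv$. The Gaussian logarithmic Sobolev inequality \cite{gross} states that
\begin{equation}
\int g_j\ln(g_j/\varphi)\,dv\le\iota_j/2 .
\label{eq:lsi}
\end{equation}
By Pinsker's inequality, the total variation distance from $g_j$ to $\varphi$ is then at most $\sqrt{\iota_j}/2$. Consequently
\[
1-\int\min(g_j,g_{j'})\,dv\le\frac{\sqrt{\iota_j}+\sqrt{\iota_{j'}}}2\le\frac12+\frac{\iota_j+\iota_{j'}}4 .
\]
We multiply by $2\min(n_j,n_{j'})$ and integrate over $x$, and obtain
\begin{equation}
\int\min(n_j,n_{j'})\,dx\le2\eps+\sigma/2 .
\label{eq:overlap}
\end{equation}

\step{Step 2. Dilute parts of different classes do not cross.}
Fix $0<\vartheta<1/2$. Let $\rho_*=\tau^{1-\vartheta}$ and $\rho_j^<=\rho_j{\bf 1}_{\{\rho_j\le\rho_*\}}$. The crossing rate of the dilute parts is
\[
J(t)=\sum_{j\ne j'}\iiint|v-v'|\,\rho^<_j(x,v)\,\rho^<_{j'}(x,v')\,dv\,dv'dx .
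\]
At a given $x$, the region $|v|,|v'|\le\Lambda$ contributes at most $4\Lambda^2\rho_*\min(n_j,n_{j'})$. In the remaining region we may suppose by symmetry that $|v|\ge|v'|$. The integral over $v'$ is then at most $4v^2\rho_*\rho_j(x,v)$. Using (\ref{eq:overlap}), we find
\[
J\le C\rho_*\Big[\Lambda^2(\eps+\sigma)+\av{v^2{\bf 1}_{\{|v|>\Lambda\}}}\Big].
\]
For the last term we use $\int gY\le\int g\ln(g/\varphi)+\ln\int\varphi e^Y$, with $Y=\frac14v^2{\bf 1}_{\{|v|>\Lambda\}}$. Together with (\ref{eq:lsi}), this bounds it by $2\sigma+Ce^{-\Lambda^2/4}$. Hence, by (\ref{eq:apriori}),
\begin{equation}
\int_0^\tau J\,dt\le C\Lambda^4\tau^{-\vartheta}\longrightarrow0 .
\label{eq:nocross}
\end{equation}

\step{Step 3. A measure of the remaining task.}
Take $N$ independent copies of the device, all driven by the same protocol. From now on in this derivation, $C$ may depend on the fixed numbers $N$ and $\vartheta$. Copy $\alpha$ has class $j_\alpha$, coordinates $(x_\alpha,v_\alpha)$, and height
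\[
h_\alpha=\Lambda^{-1}\ln\rho_{j_\alpha}(x_\alpha,v_\alpha,t).
\]
Two copies are inverted if $x_\alpha<x_{\alpha'}$ and $j_\alpha>j_{\alpha'}$. A cover is a set of copies which meets every inverted pair. Put $\lambda=1-2\vartheta$, let $\bar h_\alpha$ be the point of $[0,\lambda]$ nearest to $h_\alpha$, and define
\begin{equation}
\Phi^0=\min_{\text{covers }S}\bigg[\frac1N\sum_{\alpha\in S}(2\lambda-\bar h_\alpha)^2+\frac1N\sum_{\alpha\notin S}\bar h_\alpha^2\bigg]^{1/2}.
\end{equation}
A copy in $S$ is thus charged for climbing to the height $\lambda$ and descending to zero. Any other copy is charged only for descending.

For a given set of inversions, $\Phi^0$ is a function of $h\in\mathbb R^N$ with values in $[0,2]$ and Lipschitz constant $N^{-1/2}$. If $h_\alpha\ge\lambda$, copy $\alpha$ can be added to $S$ at no cost. In that case $\Phi^0$ does not depend on the inversions which involve $\alpha$.

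Let $\Phi$ be the convolution of $\Phi^0$, in the variable $h$, with a smooth probability density supported in $[-\vartheta,\vartheta]^N$. Writing $\partial_\alpha=\partial/\partial h_\alpha$, we have
\begin{equation}
|\Phi-\Phi^0|\le\vartheta,\qquad\sum_\alpha(\partial_\alpha\Phi)^2\le1/N,
\label{eq:lip}
\end{equation}
and the derivatives of $\Phi$ up to third order are bounded by $C$. Moreover, $\Phi$ jumps at $x_\alpha=x_{\alpha'}$ only if the two classes differ and both densities are below $\rho_*$.

\step{Step 4. The speed of $\av{\Phi}$.}
We differentiate $\av\Phi$ using (\ref{eq:kramers}). The flow on the left side of (\ref{eq:kramers}) preserves volume. It therefore contributes only the fluxes through the planes $x_\alpha=x_{\alpha'}$, multiplied by the jumps of $\Phi$. By Step 3 their sum is at most $CJ$ in absolute value.

For copy $\alpha$, the right side of (\ref{eq:kramers}) is multiplied by $\Phi+\partial_\alpha\Phi/\Lambda$. We integrate by parts in $v_\alpha$ and use $\partial h_\alpha/\partial v_\alpha=(w_\alpha-v_\alpha)/\Lambda$. This gives
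\begin{equation}
\bigg|\frac{d\av\Phi}{dt}-\frac1\Lambda\sum_\alpha\av{w_\alpha(v_\alpha-w_\alpha)A_\alpha}\bigg|\le CJ,
\qquad A_\alpha=\partial_\alpha\Phi+\frac{\partial_\alpha^2\Phi}\Lambda .
\label{eq:dphi}
\end{equation}

For a function $Y$ of the heights and the inversions, another integration by parts gives
\[
\av{v_\alpha^2Y}=\av{Y}+\av{v_\alpha w_\alpha Y}+\Lambda^{-1}\av{v_\alpha(w_\alpha-v_\alpha)\partial_\alpha Y}.
\]
The choice $Y=1$ shows that $\av{v^2}^{1/2}\le1+\sqrt\sigma$. The choice $Y=A_\alpha^2$, together with (\ref{eq:lip}), then shows that
\[
N\sum_\alpha\av{v_\alpha^2A_\alpha^2}\le1+C(\Lambda^{-1}+\sqrt\sigma+\sigma)\le(1+C/\Lambda+C\sqrt\sigma)^2 .
\]
Since $\sum_\alpha\av{w_\alpha^2}=N\sigma$, the Schwarz inequality bounds the absolute value of the sum in (\ref{eq:dphi}) by $(1+C/\Lambda)\sqrt\sigma+C\sigma$. We integrate over time and use $\int\sqrt\sigma\,dt\le\sqrt{\tau\Sigma}$, as in the theory of thermodynamic length \cite{salamon}. With (\ref{eq:apriori}) and (\ref{eq:nocross}) we obtain
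\begin{equation}
\av\Phi_0-\av\Phi_\tau\le\sqrt{\tau\Sigma}/\Lambda+o(1).
\label{eq:length}
\end{equation}

\step{Step 5. The two ends.}
At $t=\tau$ there is no inversion, except with probability at most $N\eps$. The reference densities in $D$ are bounded, so that $\av{\max(\ln\rho_j,0)}_\tau\le D+C$. Taking $S$ empty gives
\[
\av\Phi_\tau\le\vartheta+2N\eps+[(D+C)/\Lambda]^{1/2}=\vartheta+o(1).
\]

At $t=0$ all $\bar h_\alpha\le C/\Lambda$. If $S_N$ is a smallest cover at this time, then
\[
\av\Phi_0\ge2\lambda\av{(|S_N|/N)^{1/2}}-\vartheta-o(1).
\]
No two copies outside $S_N$ are inverted. Their inputs therefore form a set $\cal A$ on which $f$ is nondecreasing, and every copy with input outside $\cal A$ belongs to $S_N$. There are finitely many possible sets $\cal A$. The law of large numbers thus gives $\liminf_{N\to\infty}\av{(|S_N|/N)^{1/2}}\ge\sqrt\delta$.

In (\ref{eq:length}) we let $\tau\to\infty$, then $N\to\infty$, and finally $\vartheta\to0$. The result is $\Sigma\ge(4\delta-o(1))\Lambda^2/\tau$. By (\ref{eq:balance}), this proves (I).

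\subsection*{Derivation of (II)}

Let $\cal A$ attain the maximum in (\ref{eq:delta}). The protocol consists of three processes:

\smallskip
(A) Packing. Each input outside $\cal A$ is compressed into one narrow packet. Each input in $\cal A$ is sliced into many narrow packets, with little compression.

(B) Sorting. The packets are put in the order of their outputs.

(C) Unpacking. The packets are merged and expanded into their output cells.

\smallskip\noindent
Process (B) lasts $\tau/\Lambda$. Each of the others lasts $\tau_1=(\tau-\tau/\Lambda)/2$.

\step{Step 1. Parameters and densities.}
For a large fixed number $K$ we set
\begin{equation}
\eta=\eps^K,\qquad R^2=\ln(1/\eta),\qquad\omega=\tau R^2,\qquad\ell=10R/\omega .
\end{equation}
By (\ref{eq:range}), $R^2\ge\Lambda$, $R=\tau^{o(1)}$ and $\ln\omega=(1+o(1))\Lambda$. A quantity is called {\it negligible} if it is $O(\tau^{C}\eta^{1/C})$, with exponents independent of $K$. For sufficiently large $K$, all negligible quantities below are $o(\eps)$.

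For large $\tau$, the set $\Omega=\{U_0\le R^2\}$ is an interval of length $O(R)$, whose complement has $\mu$-mass $O(\sqrt\eta)$. We multiply $\mu_i$ by a smooth cutoff supported in $I_i\cap\Omega$, and normalize the product to get $\hat\mu_i$. The cutoff takes values in $[0,1]$, has slope $O(\eta^{-1/2})$, and equals one except within $\sqrt\eta$ of the ends. Put
\[
n_{\rm in}=\eta\mu+(1-\eta)\sum_ip_i\hat\mu_i,\qquad
n_{\rm out}=\eta\mu+(1-\eta)\sum_jq_j\hat\mu_j .
\]

Next fix a smooth function $0\le\theta\le1$ which equals one on $[-1,1]$ and is positive exactly on $(-2,2)$. Let $g(\xi)$ be the probability density proportional to $\theta(\xi/R)e^{-\xi^2/2}$. A packet $\nu\ge1$ with weight $m_\nu$ and center $a_\nu$ has density
\[
n_\nu(x)=(1-\eta)\,m_\nu\,\omega\,g\big(\omega(x-a_\nu)\big).
\]
Its {\it core} is the interval $|x-a_\nu|\le\ell/10$, on which it is exactly Gaussian. It vanishes for $|x-a_\nu|\ge\ell/5$.

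An input $i\notin{\cal A}$ receives one {\it heavy} packet of weight $p_i$. An input $i\in{\cal A}$ receives $\lceil\tau\rceil$ {\it light} packets of weight $p_i/\lceil\tau\rceil$. The packets occupy the sites $2\ell,4\ell,\dots$. They lie in $[-1,1]$, because $\tau\ell=10/R\to0$. We add the background $n_0=\eta\mu$. The total density is called $n_{\rm pack}$ when the packets are ordered by input, and $n_{\rm sort}$ after they have been sorted by output.

All four densities are smooth and equal $\eta\mu$ outside $\Omega$. Inside $\Omega$ they lie between $\eta^2/Z$ and $\omega$.

\step{Step 2. Processes (A) and (C).}
Let $X_0(s)$ and $X_1(s)$, $0<s<1$, be the inverse distribution functions of $n_{\rm in}$ and $n_{\rm pack}$. We use the displacement interpolation \cite{mccann}
\[
X(s,t)=(1-\beta(t))X_0(s)+\beta(t)X_1(s).
\]
The density $n(X,t)=1/\partial_sX$ and the velocity field $u(X,t)=\partial_tX$ satisfy $\partial_tn+\partial_x(nu)=0$. Writing $u_x=\partial_xu$, we apply the force
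\begin{equation}
F=\partial_x\ln n+u+\partial_tu+u\,u_x .
\label{eq:force}
\end{equation}
Forces built from a flow field in this way are familiar from shortcuts to adiabaticity \cite{patra}. Outside $\Omega$ nothing moves and $F=-U_0'$.

The logarithmic compression of the element $s$ is
\[
r(s)=\ln\frac{n_{\rm pack}(X_1(s))}{n_{\rm in}(X_0(s))}.
\]
It satisfies
\begin{equation}
|r|\le CR^2,\qquad\int_0^1\dist(r,[0,\ln\omega])^3ds\le C,\qquad
\int_0^1|r|\,ds\le(\delta+o(1))\Lambda .
\label{eq:r}
\end{equation}
The first bound follows from Step 1. For the second, note that $n_{\rm in}\le C\mu$, and that $n_{\rm pack}$ has mass at most $\eta$ outside $[-1,1]$. Thus, for $y>0$, the set where $r<-y$ has measure at most $Ce^{-y}+\eta$, and it is empty for $y>CR^2$. On the positive side, $r-\ln\omega\le-\ln n_{\rm in}(X_0)$, while $\int n_{\rm in}|\ln n_{\rm in}|^3dx\le C\int\sqrt\mu\,dx$.

These estimates also give $\int|r|\,ds\le\int n_{\rm pack}\ln n_{\rm pack}\,dx+C$. Now $n_{\rm pack}\le\omega$ on the heavy packets, where it has mass at most $\delta+\eta$, and $n_{\rm pack}\le R^2$ elsewhere. This proves the third bound.

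We choose the schedule $\beta=\Theta(\zeta)$, where $\Theta(\zeta)=1/(1+e^{-\zeta})$ and
\begin{equation}
\dot\zeta=\kappa\,G(\zeta),\qquad G(\zeta)=\ln\omega+\dist(\zeta,[0,\ln\omega])^2 .
\label{eq:schedule}
\end{equation}
The variable $\zeta$ runs from $-\infty$ to $+\infty$ in the time $(1+\pi/\sqrt{\ln\omega})/\kappa$. Equating this time to $\tau_1$ gives $\kappa=(2+o(1))/\tau$. The function $\beta$ is twice continuously differentiable and piecewise smooth, and all its derivatives vanish at both ends.

Since $\partial_sX=X_1'(e^r+e^\zeta)/(1+e^\zeta)$, the strain rate is
\[
u_x=\partial_t\ln\partial_sX=\kappa\,G(\zeta)\,[\Theta(\zeta-r)-\Theta(\zeta)].
\]
The bracket equals $-\int_0^r\Theta'(\zeta-y)\,dy$, and its absolute value is at most $\min(1,e^{|r|-|\zeta|})$. We bound its square by its absolute value. As $\Theta'$ is a probability density of finite variance, we get for each $s$
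\begin{align}
\int u_x^2\,dt&\le\kappa\,\bigg|\int_0^rdy\int G(\zeta)\,\Theta'(\zeta-y)\,d\zeta\bigg|\nonumber\\
&\le\kappa\Big[(\ln\omega+C)|r|+\dist(r,[0,\ln\omega])^3\Big].
\label{eq:strain1}
\end{align}
Together with (\ref{eq:r}), these estimates give
\begin{equation}
\sup|u_x|\le\frac{CR^4}\tau,\qquad
\iint n\,u_x^2\,dx\,dt\le(2\delta+o(1))\frac{\Lambda^2}\tau .
\label{eq:strain}
\end{equation}
Furthermore, $u=\dot\beta(X_1-X_0)$ and $\int\dot\beta^2dt=\kappa\int G\,(\Theta')^2d\zeta\le C\Lambda/\tau$. The fourth moments of $X_0$ and $X_1$ are bounded. Hence, for large $\tau$,
\begin{equation}
\sup|u|\le1,\qquad\int\Big(\int n\,u^4dx\Big)^{1/2}dt\le C\Lambda/\tau .
\label{eq:drag}
\end{equation}

For (C) we take the same interpolation from $n_{\rm out}$ to $n_{\rm sort}$, run it backward, and compute the force from (\ref{eq:force}). Estimates (\ref{eq:strain}) and (\ref{eq:drag}) hold again.

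\step{Step 3. Process (B).}
We sort the packets by successively exchanging neighbors whose outputs are in strictly decreasing order. No pair is exchanged twice. Two light packets are never exchanged, since $f$ is nondecreasing on $\cal A$. There are therefore at most $C\tau$ exchanges, and each can be given a time $1/(C\Lambda)$.

To describe one exchange, let a heavy packet be at $0$ and its partner at $2\ell$; the mirror case is the same. First the heavy packet moves smoothly to $\ell$, in a third of the allotted time, and stops. Next the partner swings over it, from $2\ell$ to $0$. Finally the heavy packet moves on to $2\ell$, in another third of the allotted time.

The swing is the half oscillation of Ref.~\cite{ray}, here performed around a packet at rest. Let $z(t)$ be the center of the partner relative to the heavy packet. For $|t|\le1/\omega$ we take the solution of
\begin{equation}
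\ddot z+\dot z+\omega^2z=0,\qquad z(0)=0,\quad\dot z(0)=-\omega\ell .
\label{eq:swing}
\end{equation}
For large $\omega$ it is close to $-\ell\sin\omega t$, so that $3\ell/4<|z(\pm1/\omega)|<9\ell/10$. On both sides we continue it smoothly and monotonically to rest at $\pm\ell$. This can be done in a time $O(1/\omega)$, with $|\dot z|\le C\omega\ell$ and $|\ddot z|\le C\omega^2\ell$. In particular, the differential equation (\ref{eq:swing}) holds whenever $|z|\le\ell/2$.

Each packet swings at most $M$ times, once for each heavy packet. Thus, for every $\nu\ge1$,
\begin{equation}
\int\dot a_\nu^2\,dt\le C\omega\ell^2+C\tau\Lambda\ell^2\le C/\tau .
\label{eq:sortcost}
\end{equation}

With $n=n_\nu$ and $u=\dot a_\nu$, the force (\ref{eq:force}) in the core of packet $\nu$ is the affine function
\[
F_\nu=-\omega^2(x-a_\nu)+\dot a_\nu+\ddot a_\nu .
\]
Two packets overlap only during a swing with $|z|<2\ell/5$. By (\ref{eq:swing}), their functions $F_\nu$ are then {\it identical}. A single force can therefore drive all the packets. We put $\theta_\nu=\theta(\omega(x-a_\nu)/R)$ and
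\[
F=-U_0'+\Big[1-\prod_{\nu'}(1-\theta_{\nu'})\Big](F_\nu+U_0'),
\]
where $\nu$ is any packet with $\theta_\nu>0$ at the point considered. Where there is no such packet, $F=-U_0'$. This force is smooth, equals $F_\nu$ in each core, and satisfies $|F+U_0'|\le C\omega R$.

The protocol is now complete, and it belongs to the class of Section 3.

\step{Step 4. Two comparison processes.}
Let $P$ be the law of the true process. We define an idealized process $P^\circ$ as follows. It starts from $n_{\rm in}\varphi$ and feels the true force in (A) and (C). At the start of (B) the particle is given a tag $\nu\ge0$, with probability $n_\nu(x)/n_{\rm pack}(x)$. During (B) it feels the force (\ref{eq:force}) with $n=n_\nu$ and $u=\dot a_\nu$, where $u=0$ for $\nu=0$. The tag is dropped at the end of (B). Whenever $n$ and $u$ refer to (B), they have this meaning.

Put $c=v-u$ and $\psi=c^2/2-\ln(n/\omega)\ge0$. In each of the three processes, eqs.~(\ref{eq:langevin}) and (\ref{eq:force}) give
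\begin{align}
dc&=(\partial_x\ln n-c-b)\,dt+\sqrt2\,dB_t,\qquad b=c\,u_x,\label{eq:c}\\
d\psi&=(1-c^2)(1+u_x)\,dt+\sqrt2\,c\,dB_t .\label{eq:psi}
\end{align}
The drift in (\ref{eq:psi}) is at most 2. Hence $\psi$ stays finite, and a tagged particle never reaches the ends of its packet.

The reference process $\tilde P$ is obtained from $P^\circ$ by deleting $b$ in (\ref{eq:c}). Substitution into its Fokker--Planck equation shows that its density is exactly $\tilde\rho=n(x,t)\varphi(c)$. The three processes join correctly because $u=0$ at the junctions.

By Girsanov's formula,
\[
L=\frac{dP^\circ}{d\tilde P}=\exp\Big(-\frac1{\sqrt2}\int b\,dB_t-\frac14\int b^2dt\Big).
\]
The Schwarz inequality gives $\tilde E L^2\le[\tilde E\exp(3\int b^2dt)]^{1/2}$. Under $\tilde P$, $c$ is a standard Gaussian at each time. Jensen's inequality in time and (\ref{eq:strain}) therefore give
\[
\tilde EL^2\le\big(1-6\tau\sup u_x^2\big)^{-1/4}\le1+CR^8/\tau .
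\]
Thus, for any function $Y$ of the path,
\begin{equation}
|E^\circ Y-\tilde EY|\le CR^4\tau^{-1/2}\big(\tilde EY^2\big)^{1/2}.
\label{eq:compare}
\end{equation}
Write $\|Y\|^2=E^\circ\int_0^\tau Y^2dt$. Equations (\ref{eq:strain}), (\ref{eq:drag}), (\ref{eq:sortcost}) and (\ref{eq:compare}) yield
\begin{equation}
\|u\|^2\le\frac{C\Lambda}\tau,\qquad
\|b\|^2\le(4\delta+o(1))\frac{\Lambda^2}\tau+\frac{CR^{12}}{\tau^{3/2}} .
\label{eq:norms}
\end{equation}
The last term is $o(1/\tau)$.

\step{Step 5. The error.}
Consider a curve $x=X(t)$ moving with the field $u$. Under $\tilde P$, the probability of crossing it is at most the integrated absolute flux $\int n(X(t),t)\,\tilde E|c|\,dt$. Applied to the ends of the cores, this gives a total of at most $C\tau\omega\sqrt\eta$. The probability of receiving the tag 0, or of starting (B) outside the core, is negligible too.

For (A) we use the curves $X(s_i,t)$ with $s_i=p_1+\dots+p_i$, $1\le i<M$. The distribution function of $n_{\rm in}$ at the $i$th cell boundary differs from $s_i$ by at most $\eta$. So does that of $n_{\rm pack}$ in the gap after the packets of input $i$. At these points the densities are at most $C\eta$. For both densities,
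\[
\big|d(n^2)/ds\big|=2|\partial_xn|\le C(\eta^{-1/2}+\omega^2).
\]
Hence both are negligible at $s=s_i$. Since $1/n$ is interpolated linearly, $n$ is negligible along the whole curve, and so is the crossing probability. The same argument applies to (C), with those partial sums of $q$ that lie strictly between 0 and 1.

Thus, except with negligible probability, a particle starting in cell $i$ enters a packet of input $i$, stays in its core during (B), and ends in cell $f(i)$. By (\ref{eq:compare}), this holds under $P^\circ$ as well.

The initial laws of $P$ and $P^\circ$ differ by $O(\sqrt\eta)$ in total variation. Their forces agree as long as the particle stays in its core. We couple the initial points optimally and use the same noise. The two paths then coincide except with negligible probability. The true error is therefore at most $\eps$.

\step{Step 6. The work.}
We first check that the exceptional paths do not matter. By (\ref{eq:work}), $W$ is the mean of
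\[
{\cal W}=H(\tau)-H(0)+\int_0^\tau(v^2-1)\,dt .
\]
In (A) and (C), eq.~(\ref{eq:psi}) holds also under $P$ and gives $d\av{\psi^2}/dt\le8\av\psi$. In these processes $\psi+\tau$ and $H+\tau$ are within constant factors of each other, since $|u|\le1$ and $|U_0+\ln n|\le CR^2$. In (B), the drift of $H$ is at most $1+(F+U_0')^2/4\le\tau^C$, and its noise term is $\sqrt2\,v\,dB_t$. It follows that $\av{{\cal W}^2}\le\tau^C$ under $P$, with an exponent independent of $K$.

The same bound holds under $P^\circ$, by (\ref{eq:compare}) and the explicit form of $\tilde\rho$. The coupling and the Schwarz inequality now show that $W-E^\circ{\cal W}$ is negligible.

To estimate $E^\circ{\cal W}$, we compare the density $\rho^\circ$ of $P^\circ$ with the local Maxwellian $\tilde\rho$, in the spirit of the relative entropy method \cite{yau}. Let
\[
y=\partial_v\ln(\rho^\circ/\tilde\rho)=c+\partial_v\ln\rho^\circ .
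\]
The two Fokker--Planck equations differ only by the drift $b$, so that
\[
\frac d{dt}E^\circ\ln\frac{\rho^\circ}{\tilde\rho}=-E^\circ y^2-E^\circ(by).
\]
This relative entropy starts from zero and is nonnegative. It is unchanged by the tagging and cannot increase when the tag is dropped. Hence $\|y\|\le\|b\|$.

Equation (\ref{eq:psi}) and an integration by parts in $v$ give
\[
E^\circ(v^2-1)+\frac d{dt}E^\circ\psi
=E^\circ\big[u^2+2uc+(1-c^2)u_x\big]
=E^\circ\big[u^2+y(2u-b)\big].
\]
Integrating over the three processes, we obtain
\begin{equation}
E^\circ{\cal W}\le E^\circ\big[H-\psi\big]_0^\tau+E^\circ(\text{jumps of }\psi)+(\|u\|+\|b\|)^2 .
\label{eq:upper}
\end{equation}

The jump of $\psi$ at the end of (B) is nonpositive. The jump at its start is $\ln(n_{\rm pack}/n_\nu)$. In its mean square under $\tilde P$, the tags $\nu\ge1$ contribute at most $\eta$, because $\ln^2(1+a)\le a$ for $a\ge0$. The tag 0 contributes at most $C\eta R^4$. By (\ref{eq:compare}), the mean of this jump is negligible.

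At $t=0$ and $t=\tau$ we have $H-\psi=U_0+\ln n-\ln\omega$, and $|U_0+\ln n|\le CR^2$. Outside an event of negligible probability, and up to negligible terms, $U_0+\ln n$ equals $\ln(p_i/Z_i)$ initially and $\ln(q_{f(i)}/Z_{f(i)})$ finally. The first term on the right of (\ref{eq:upper}) is therefore $W_{\rm L}$ up to a negligible quantity. Altogether,
\begin{equation}
W\le W_{\rm L}+(\|u\|+\|b\|)^2+o(\eps).
\label{eq:final}
\end{equation}
Inserting (\ref{eq:norms}) proves (II).

\subsection*{Derivation of (III)}

If $\delta=0$, then $f$ is nondecreasing and no sorting is needed. We interpolate directly from $n_{\rm in}$ to $n_{\rm out}$, with $G(\zeta)=1+\zeta^2$ and $\kappa=\pi/\tau$ in (\ref{eq:schedule}). Both densities are at most $C\mu$, so that $\int|r|^3ds\le C$. The first line of (\ref{eq:strain1}) is now at most $C\kappa(|r|+|r|^3)$, and $\int\dot\beta^2dt\le C/\tau$. As in Step 4 above, we find $\|u\|^2+\|b\|^2\le C/\tau$. Every partial sum of $q$ is a partial sum of $p$, so Step 5 applies with the curves belonging to $q$. Equation (\ref{eq:final}) gives the upper bound.

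The lower bound is the usual transport speed limit \cite{mg}, applied to one class. Choose $i$ with $f(i)\ne i$, and a nonzero smooth function $Y(x)\ge0$ with compact support inside $I_i$. The integral $\iint\rho_{f(i)}Y\,dx\,dv$ falls from a positive constant to $O(\eps)$. Its time derivative is
\[
\iint\rho_{f(i)}Y'v\,dx\,dv=\iint\rho_{f(i)}Y'w\,dx\,dv,
\]
which is at most $C\sqrt\sigma$ in absolute value. Hence $\Sigma\ge1/(C\tau)$, and (\ref{eq:balance}) completes the proof.

\section*{5. Conclusions and open questions}

For the inertial device of Ref.~\cite{fii}, Landauer's value can be approached reliably for every logical operation, at any fixed mass and friction. Equation (\ref{eq:main}) and statement (III) give the rate of approach.

The limit and the rate are governed by different properties of the truth table. The limit depends on how much information is lost, while the rate depends on how much order is changed. Erasing the low bit of a two-bit word and erasing the high bit both cost $kT\ln2$ in the limit. Their least excess works nevertheless differ by a factor of order $(\ln\tau)^2$. For the same reason, the logically reversible NOT eventually has a larger excess work than the logically irreversible RTO.

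The coefficient has a simple meaning. A fraction $\delta$ of the probability must be compressed by a factor of about $\tau$, and then expanded again. Changing its entropy by $2\ln\tau$ in total, within the time $\tau$, costs $\delta(2\ln\tau)^2/\tau$. The remainder can be passed over it in thin slices at a smaller cost. In particular, the protocol above treats the two values of a fair bit differently when it performs NOT, although the problem is symmetric.

Several questions remain open. Equation (\ref{eq:main}) is asymptotic, and we have not determined the next term. We do not know the least work when the tolerated error is much larger than $\tau^{-2}$, or when it is exponentially small in $\tau$. Finally, our protocol uses of order $\tau$ traps, with frequency $\tau^{1+o(1)}$. Statement (I) holds for every restricted family of protocols, but how much more must be paid when only a few parameters of the potential can be controlled?

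\begin{thebibliography}{99}
\bibitem{landauer} R. Landauer, IBM J. Res. Dev. {\bf 5}, 183 (1961).
\bibitem{fii} N. Fuchikami, H. Iwata and S. Ishioka, ``Entropy production and heat generation in computational processes,'' arXiv preprint (July 1999).
\bibitem{aurell} E. Aurell, K. Gaw\c{e}dzki, C. Mej\'ia-Monasterio, R. Mohayaee and P. Muratore-Ginanneschi, J. Stat. Phys. {\bf 147}, 487 (2012).
\bibitem{proesmans} K. Proesmans, J. Ehrich and J. Bechhoefer, Phys. Rev. Lett. {\bf 125}, 100602 (2020).
\bibitem{klinger} J. Klinger and G. M. Rotskoff, ``Minimally dissipative multi-bit logical operations,'' arXiv:2506.24021.
\bibitem{mg} P. Muratore-Ginanneschi, ``On extremals of the entropy production by `Langevin--Kramers' dynamics,'' arXiv:1401.3394.
\bibitem{sanders} J. Sanders, M. Baldovin and P. Muratore-Ginanneschi, arXiv:2403.00679; J. Sanders, D. Lucente, M. Baldovin and P. Muratore-Ginanneschi, arXiv:2610.41599.
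\bibitem{barros} N. Barros, S. Whitelam, S. Ciliberto and L. Bellon, ``Work as a function of protocol duration for the efficient erasure of an underdamped memory: isothermal to adiabatic transition,'' arXiv:2609.11473.
\bibitem{ray} K. J. Ray, G. W. Wimsatt, A. B. Boyd and J. P. Crutchfield, ``Non-Markovian momentum computing: universal and efficient,'' arXiv:2010.01152; K. J. Ray and J. P. Crutchfield, arXiv:2202.07122.
\bibitem{dago} S. Dago and L. Bellon, ``Logical and thermodynamical reversibility: optimized experimental implementation of the NOT operation,'' arXiv:2302.11908.
\bibitem{maroney} O. J. E. Maroney, Phys. Rev. E {\bf 79}, 031105 (2009).
\bibitem{fischer} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky, ``Monotonicity testing over general poset domains,'' Proc. 34th ACM Symposium on Theory of Computing (2002).
\bibitem{sekimoto} K. Sekimoto, J. Phys. Soc. Jpn. {\bf 66}, 1234 (1997).
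\bibitem{gross} L. Gross, Amer. J. Math. {\bf 97}, 1061 (1975).
\bibitem{salamon} P. Salamon and R. S. Berry, Phys. Rev. Lett. {\bf 51}, 1127 (1983).
\bibitem{mccann} R. J. McCann, Adv. Math. {\bf 128}, 153 (1997).
\bibitem{patra} A. Patra and C. Jarzynski, New J. Phys. {\bf 19}, 125009 (2017).
\bibitem{yau} H.-T. Yau, Lett. Math. Phys. {\bf 22}, 63 (1991).
\end{thebibliography}

\end{document}
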